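\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sm}{\mathcal{S}}
\newcommand{\Al}{\mathbf{A}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\Fm}{\mathbf{Fm}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\pws}{\mathcal{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fg}{\mathrm{Fg}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FiS}{\mathrm{Fi}_{\Sm}}
\newcommand{\OptS}{\mathrm{Op}_{\Sm}}
\newcommand{\sOptS}{\mathfrak{O}\mathrm{p}_{\Sm}}
\newcommand{\cAlg}{\mathsf{Alg}\Sm}
\newcommand{\cPr}{\mathsf{Pr}\Sm}
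\newcommand{\IFF}{\quad\text{iff}\quad}

\title[A direct proof of Priestley-style duality]{A direct proof of Priestley-style
duality for filter-distributive congruential logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Priestley-style duality of Esteban and
Jansana for the algebras of a finitary, congruential and filter-distributive logic
with theorems. We first obtain the dual space as the closure of the set of prime
filters in a power set. Then we use one compactness lemma to determine both the points
of the spaces and the morphisms between them. No semilattice, distributive envelope or
earlier duality is needed.
\end{abstract}

\maketitle

\section{Introduction}

Priestley duality \cite{Pr70} represents a bounded distributive lattice by the clopen
up-sets of its space of prime filters, and so provides a topological semantics for many
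logics with conjunction and disjunction. Other logics, such as the implicational
fragment of intuitionistic logic, have algebras that need not be lattices, although
their logical filters do form a distributive lattice. For these algebras the space of
prime filters may fail to be compact, and further points have to be added.

Esteban and Jansana \cite{EsJa20}, continuing the work in \cite{Es13}, showed how to do
this uniformly. For a finitary, congruential and filter-distributive logic $\Sm$ with
theorems they take as points the \emph{optimal} filters, which are defined by means of
strong ideals, a notion with origins in \cite{CeJa12,GeJaPa10}. The resulting
\emph{$\Sm$-Priestley spaces} are referential algebras \cite{Wo88,JaPa06} equipped
with a topology. Their main theorem \cite[Thm.~3.54]{EsJa20} says that these spaces,
with certain relations as morphisms, form a category dual to that of the
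$\Sm$-algebras.

The proof in \cite{EsJa20} goes through two auxiliary structures. The first is the
$\Sm$-semilattice of an algebra, whose filters, ideals and optimal filters have to be
matched with those of the algebra. This allows the compactness of the dual space, and
the density of its prime filters, to be imported from the duality for distributive
meet-semilattices of Bezhanishvili and Jansana \cite{BeJa11}, in a version that does
not assume a bottom element. The second is the distributive envelope of that
semilattice, to which Priestley duality is applied in order to recover the points of a
space from its algebra. The semilattice duality has since been revisited by
Bezhanishvili, Carai and Morandi \cite{BeCaMo22} in terms of algebraic frames, but we
know of no proof of the theorem for logics that avoids it.

The purpose of this paper is to prove the same theorem, with the same categories,
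functors and natural isomorphisms, using nothing deeper than Zorn's lemma and
Tychonoff's theorem. Instead of starting from the optimal filters and proving that they
form a compact space, we start from the closure of the set of prime filters in the
power set of the algebra, where compactness and density hold by construction. We then
prove that in any $\Sm$-Priestley space a filter and a disjoint strong ideal are
separated by a point (Lemma~\ref{lem:sep}). This lemma is used twice. It shows that the
points of a space are its optimal filters, so that the closure just built is the space
of \cite{EsJa20}. It also shows that the morphisms between two spaces correspond
bijectively to the homomorphisms between their algebras. The category axioms,
functoriality and naturality then reduce to identities between homomorphisms.

Several of the ingredients are old. The closure of the set of primes of a distributive
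continuous lattice, its description by pseudoprime elements, and the fact that closed
order-generating sets contain all primes are classical in domain theory; see
\cite{GiKe77,HoLa78} and \cite[Ch.~V]{CLD03}. Pseudoprimes were related to the optimal
filters of semilattices in \cite{BeCaMo22}. That the optimal filters of an
$\Sm$-algebra form the closure of the prime ones is implicit in
\cite[Cor.~3.17]{EsJa20}, where it comes out of the semilattice duality.
Lemma~\ref{lem:prime} is the usual prime filter argument, and Lemma~\ref{lem:sep}
adapts the compactness argument that recovers the points of a Priestley space. What we
contribute is the direct route through these ideas. No result of the works just cited
is used in the proofs.

Section~2 collects the definitions concerning logics, filters and ideals. Section~3
contains the proof, which deals in turn with the representation of the algebras, the
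spaces, their morphisms and the functors. We do not discuss the dual descriptions of
particular logical properties in \cite[Sec.~4]{EsJa20}, which are applications of the
duality.

\section{Preliminaries}

\subsection{Notation}
We write $Y^{c}$ for the complement of $Y$ in the ambient set. Given
$R\subseteq X_{1}\times X_{2}$, $x\in X_{1}$ and $U\subseteq X_{2}$, we put
\[
R(x):=\{y\in X_{2}:(x,y)\in R\},\qquad \Box_{R}(U):=\{x\in X_{1}:R(x)\subseteq U\}.
\]
The power set $\pws(A)$ always carries the topology generated by the sets
$\{P\subseteq A:a\in P\}$, for $a\in A$, and their complements. This is the product
topology of $2^{A}$, so it is compact and Hausdorff. Algebras are non-empty, but spaces
may be empty.

\subsection{Congruential logics}
For background we refer to \cite{FoJa09}; the definitions below are those of
\cite{EsJa20}. A \emph{logic} $\Sm$ is given by a substitution-invariant consequence
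relation $\vdash_{\Sm}$ on the formula algebra $\Fm$ of an algebraic language. It is
\emph{finitary} if every consequence of a set of formulas follows from a finite subset,
and it \emph{has theorems} if $\emptyset\vdash_{\Sm}\delta$ for some $\delta$.

Let $\Al$ be an algebra in the language of $\Sm$. An \emph{$\Sm$-filter} of $\Al$, or
simply a \emph{filter}, is a set $F\subseteq A$ such that $h(\delta)\in F$ whenever
$\Gamma\vdash_{\Sm}\delta$, $h\in\Hom(\Fm,\Al)$ and $h[\Gamma]\subseteq F$.
Intersections of filters are filters, and so are inverse images of filters under
homomorphisms. The filters of $\Al$ thus form a complete lattice $\FiS(\Al)$. We write
$\sqcup$ for its join and $\Fg(C)$ for the filter generated by $C\subseteq A$. The
logic is \emph{filter-distributive} if $\FiS(\Al)$ is distributive for all $\Al$. If
$\Sm$ is finitary, directed unions of filters are filters, and so $\Fg(C)$ is the union
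of the filters generated by the finite subsets of $C$. If $\Sm$ has theorems, any value
of a theorem in $\Al$ is an element $1$ that lies in every filter.

Put $a\leq_{\Al}b$ when $b\in\Fg(a)$. This is a quasiorder, and filters are up-sets for
it. The logic is \emph{congruential} if the associated equivalence relation
$\equiv_{\Al}$ is a congruence for all $\Al$. We call $\Al$ an \emph{$\Sm$-algebra} if
the identity is the only congruence included in $\equiv_{\Al}$. For a congruential
logic this just means that $\leq_{\Al}$ is a partial order. The $\Sm$-algebras and
their homomorphisms form the category $\cAlg$.

For $D\subseteq A$ let $D^{u}:=\bigcap_{d\in D}\Fg(d)$ be the set of upper bounds of
$D$; in particular, $\emptyset^{u}=A$.

\begin{defn}\label{def:strong}
A set $I\subseteq A$ is a \emph{strong ideal} if the following hold for every finite
$D\subseteq I$, every $a\in A$ and every non-empty finite $C\subseteq A$:
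\begin{itemize}
\item[(I1)] if $D^{u}\subseteq\Fg(a)$, then $a\in I$;
\item[(I2)] if $D^{u}\subseteq\Fg(C)$, then $\Fg(C)\cap I\neq\emptyset$.
\end{itemize}
\end{defn}

Every principal down-set ${\downarrow}b=\{d\in A:d\leq_{\Al}b\}$ is a strong ideal,
because $b\in D^{u}$ for all $D\subseteq{\downarrow}b$.

\begin{defn}\label{def:optimal}
A filter $F$ is \emph{optimal} if, for some strong ideal $I$ disjoint from it, $F$ is
maximal among the filters disjoint from $I$ and $I$ is maximal among the strong ideals
disjoint from $F$. The set of optimal filters of $\Al$ is $\OptS(\Al)$.
\end{defn}

A filter whose complement is a strong ideal is clearly optimal. Finally, we call a
filter $Q$ \emph{prime} if $Q^{c}$ is non-empty and up-directed under $\leq_{\Al}$;
equivalently, if every finite subset of $Q^{c}$, including $\emptyset$, has an upper
bound outside $Q$. (In the setting below these are the irreducible filters of
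\cite{EsJa20}, but we shall not need this.)

\section{A categorical duality}

Throughout this section \emph{$\Sm$ is a finitary, congruential and
filter-distributive logic with theorems}.

\subsection{Representation of $\Sm$-algebras}
Let $\Al$ be an $\Sm$-algebra. The next lemma is the only place where distributivity
enters.

\begin{lemma}\label{lem:prime}
If $C\subseteq A$ and $a\notin\Fg(C)$, then some prime filter includes $C$ and omits
$a$.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a filter $Q$ that is maximal among those including $C$ and
omitting $a$. Let $b,c\notin Q$. Maximality and distributivity give
\[
a\in\big(Q\sqcup\Fg(b)\big)\cap\big(Q\sqcup\Fg(c)\big)
=Q\sqcup\big(\Fg(b)\cap\Fg(c)\big).
\]
Since $a\notin Q$, some element of $\Fg(b)\cap\Fg(c)$ lies outside $Q$. So $Q$ is
prime.
\end{proof}

Let $K(\Al)$ be the closure in $\pws(A)$ of the set of prime filters of $\Al$. It is a
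compact space, and for every $a\in A$ the set
\[
\psi(a):=\{P\in K(\Al):a\in P\}
\]
is clopen in it.

\begin{prop}\label{prop:repr}
Every element of $K(\Al)$ is a filter, and for all $a\in A$ and all non-empty
$C\subseteq A$,
\[
a\in\Fg(C)\IFF\bigcap\psi[C]\subseteq\psi(a).
\]
In particular, $\psi$ is an order embedding of $\langle A,\leq_{\Al}\rangle$ into
$\langle\pws(K(\Al)),\subseteq\rangle$.
\end{prop}
\begin{proof}
By finitarity, $\FiS(\Al)$ is the intersection of the clopen sets
$\{P\subseteq A:E\not\subseteq P\text{ or }e\in P\}$, where $E\subseteq A$ is finite
and $e\in\Fg(E)$. Hence it is closed, and it includes $K(\Al)$. This also gives the
implication from left to right. The other implication follows from
Lemma~\ref{lem:prime}.
\end{proof}

As $\psi$ is injective, we can transport the operations of $\Al$ to $\psi[A]$. We
obtain an algebra $\psi[\Al]$ such that $\psi:\Al\to\psi[\Al]$ is an isomorphism.

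\subsection{$\Sm$-Priestley spaces}
A \emph{referential algebra} is a pair $\langle X,\BB\rangle$ in which $X$ is a set and
$\BB$ is an algebra whose elements are subsets of $X$. For $x,y\in X$ we put
\[
\xi(x):=\{U\in B:x\in U\},\qquad x\leq y\ \text{ iff }\ \xi(x)\subseteq\xi(y).
\]
The members of $B$ are automatically up-sets for $\leq$. The referential algebra is
\emph{reduced} if $\leq$ is a partial order, that is, if $\xi$ is injective. It is
\emph{$\Sm$-referential} if $\bigcap_{\gamma\in\Gamma}h(\gamma)\subseteq h(\delta)$
whenever $\Gamma\vdash_{\Sm}\delta$ and $h\in\Hom(\Fm,\BB)$. Read point by point, this
says exactly that every $\xi(x)$ is a filter of $\BB$.

\begin{defn}[{\cite[Def.~3.21]{EsJa20}}]\label{def:space}
An \emph{$\Sm$-Priestley space} is a triple $\XX=\langle X,\tau,\BB\rangle$ with the
following properties:
\begin{itemize}
\item[(Pr1)] $\langle X,\BB\rangle$ is a reduced $\Sm$-referential algebra;
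\item[(Pr2)] if $\CC\subseteq B$ is non-empty and finite, $U\in B$ and
$\bigcap\CC\subseteq U$, then $U\in\Fg(\CC)$;
\item[(Pr3)] $\tau$ is a compact topology on $X$;
\item[(Pr4)] $X\in B$, and every member of $B$ is a clopen up-set;
\item[(Pr5)] the set $X_{B}$ of the points $x$ for which $B\setminus\xi(x)$ is
non-empty and up-directed under inclusion is dense.
\end{itemize}
\end{defn}

In such a space every $\xi(x)$ is a filter, so $U\in\Fg(V)$ implies $V\subseteq U$. The
converse holds by (Pr2). Thus \emph{$\leq_{\BB}$ is inclusion}. It follows that $\BB$
is an $\Sm$-algebra, and that $x\in X_{B}$ if and only if $\xi(x)$ is prime.

\begin{lemma}[Separation]\label{lem:sep}
Let $\langle X,\tau,\BB\rangle$ be an $\Sm$-Priestley space. If a filter $F$ and a
strong ideal $I$ of $\BB$ are disjoint, then there is $x\in X$ such that
$F\subseteq\xi(x)$ and $\xi(x)\cap I=\emptyset$.
\end{lemma}
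\begin{proof}
We need a point common to the closed sets $U$, for $U\in F$, and $V^{c}$, for $V\in I$.
By compactness it suffices to show that $\bigcap\CC\not\subseteq\bigcup\DD$ for all
finite $\CC\subseteq F$ and $\DD\subseteq I$. As $F\neq\emptyset$, we may assume that
$\CC\neq\emptyset$. The filter $\Fg(\CC)$ is included in $F$, hence disjoint from $I$,
so (I2) provides some $W\in\DD^{u}\setminus\Fg(\CC)$. Then $\bigcup\DD\subseteq W$,
whereas $\bigcap\CC\not\subseteq W$ by (Pr2).
\end{proof}

\begin{prop}\label{prop:points}
In every $\Sm$-Priestley space $\langle X,\tau,\BB\rangle$, the map $\xi$ is a
bijection from $X$ onto $\OptS(\BB)$.
\end{prop}
\begin{proof}
The map is injective by (Pr1). To see that $\xi(x)$ is optimal, we show that
$I:=B\setminus\xi(x)$ is a strong ideal. Both (I1) and (I2) follow once we know that
$\CC\cap I\neq\emptyset$ whenever $\DD\subseteq I$ is finite, $\CC\subseteq B$ is
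non-empty and finite, and $\DD^{u}\subseteq\Fg(\CC)$. Suppose instead that
$\CC\cap I=\emptyset$. Then the open set $\bigcap\CC\setminus\bigcup\DD$ contains $x$,
and so it contains some $y\in X_{B}$. The prime filter $\xi(y)$ is disjoint from $\DD$,
and yet $\DD^{u}\subseteq\Fg(\CC)\subseteq\xi(y)$. This is impossible.

Conversely, let $F$ be an optimal filter, and let $I$ be a strong ideal as in
Definition~\ref{def:optimal}. Lemma~\ref{lem:sep} yields a filter $\xi(x)\supseteq F$
disjoint from $I$, and $F=\xi(x)$ by the maximality of $F$.
\end{proof}

We can now identify the dual space of \cite{EsJa20}. For an $\Sm$-algebra $\Al$, let
\[
\varphi_{\Al}(a):=\{P\in\OptS(\Al):a\in P\}\qquad(a\in A),
\]
and let $\tau_{\Al}$ be the topology on $\OptS(\Al)$ generated by these sets and their
complements, that is, the topology inherited from $\pws(A)$.

\begin{thm}\label{thm:objects}
For every $\Sm$-algebra $\Al$ we have $\OptS(\Al)=K(\Al)$. Hence $\varphi_{\Al}=\psi$
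is an isomorphism from $\Al$ onto the algebra $\varphi_{\Al}[\Al]:=\psi[\Al]$.
Moreover,
\[
\sOptS(\Al):=\langle\OptS(\Al),\tau_{\Al},\varphi_{\Al}[\Al]\rangle
\]
is an $\Sm$-Priestley space, and its order is inclusion.
\end{thm}
\begin{proof}
We check that $K(\Al)$, with its topology and the algebra $\psi[\Al]$, is an
$\Sm$-Priestley space. Here $\xi(P)=\psi[P]$ for every point $P$. Since $P$ is a filter
and $\psi$ is an isomorphism, (Pr1) holds and the order is inclusion.
Proposition~\ref{prop:repr} gives (Pr2). The space is compact, the sets $\psi(a)$ are
clopen and $\psi(1)=K(\Al)$, so (Pr3) and (Pr4) hold. If $P$ is prime, then
$\psi[P^{c}]$ is non-empty and up-directed. The prime filters are dense by
construction, so (Pr5) holds too.

By Proposition~\ref{prop:points}, the optimal filters of $\psi[\Al]$ are exactly the
sets $\psi[P]$ with $P\in K(\Al)$. As $\psi$ is an isomorphism, this says that
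$\OptS(\Al)=K(\Al)$. The space just considered is therefore $\sOptS(\Al)$.
\end{proof}

\begin{rem}
For an $\Sm$-Priestley space $\XX=\langle X,\tau,\BB\rangle$, the bijection $\xi$ is an
order homeomorphism from $\XX$ onto $\sOptS(\BB)$. Indeed, it preserves and reflects
the order by definition, it is continuous because $\xi^{-1}[\varphi_{\BB}(U)]=U$ for
all $U\in B$, and it maps a compact space to a Hausdorff one.
\end{rem}

\subsection{Morphisms between $\Sm$-Priestley spaces}
In what follows $\XX_{i}=\langle X_{i},\tau_{i},\BB_{i}\rangle$ is an $\Sm$-Priestley
space, with associated map $\xi_{i}$, for $i=1,2,3$. For a relation
$R\subseteq X_{1}\times X_{2}$ we regard $\Box_{R}$ as a map with domain $B_{2}$.

\begin{defn}[{\cite[Def.~3.44]{EsJa20}}]\label{def:morphism}
An \emph{$\Sm$-Priestley morphism} from $\XX_{1}$ to $\XX_{2}$ is a relation
$R\subseteq X_{1}\times X_{2}$ such that:
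\begin{itemize}
\item[(PrR1)] $\Box_{R}$ is a homomorphism from $\BB_{2}$ to $\BB_{1}$;
\item[(PrR2)] whenever $y\notin R(x)$, some $U\in B_{2}$ includes $R(x)$ and omits $y$.
\end{itemize}
\end{defn}

To each $h\in\Hom(\BB_{2},\BB_{1})$ we assign the relation
$\rho_{h}\subseteq X_{1}\times X_{2}$ given by
\begin{equation}\label{eq:rho}
(x,y)\in\rho_{h}\IFF(\forall U\in B_{2})\,\big(x\in h(U)\Rightarrow y\in U\big).
\end{equation}

\begin{prop}\label{prop:hom}
The assignments $R\mapsto\Box_{R}$ and $h\mapsto\rho_{h}$ are mutually inverse
bijections between the $\Sm$-Priestley morphisms from $\XX_{1}$ to $\XX_{2}$ and
$\Hom(\BB_{2},\BB_{1})$.
\end{prop}
\begin{proof}
Let $h\in\Hom(\BB_{2},\BB_{1})$ and $V\in B_{2}$. If $x\in h(V)$, then
$\rho_{h}(x)\subseteq V$ by \eqref{eq:rho}. If $x\notin h(V)$, then the filter
$h^{-1}[\xi_{1}(x)]$ omits $V$, and so it is disjoint from the strong ideal
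${\downarrow}V$. Lemma~\ref{lem:sep} gives $y\in X_{2}$ with
$h^{-1}[\xi_{1}(x)]\subseteq\xi_{2}(y)$ and $V\notin\xi_{2}(y)$, that is,
$y\in\rho_{h}(x)\setminus V$. Hence $\Box_{\rho_{h}}=h$.

Next, let $R$ be any relation satisfying (PrR1). Then $\rho_{\Box_{R}}(x)$ is the
intersection of the members of $B_{2}$ that include $R(x)$. So $R$ satisfies (PrR2) if
and only if $R=\rho_{\Box_{R}}$. This equality therefore holds for every morphism $R$.
It also holds for $R=\rho_{h}$, since $\Box_{\rho_{h}}=h$, and so $\rho_{h}$ is a
morphism.
\end{proof}

\subsection{The functors}
The composite of morphisms $R$ from $\XX_{1}$ to $\XX_{2}$ and $S$ from $\XX_{2}$ to
$\XX_{3}$ is defined in \cite{EsJa20}, following \cite{BeJa11}, by
\[
(x,z)\in S\star R\IFF
(\forall U\in B_{3})\,\big(x\in\Box_{R}(\Box_{S}(U))\Rightarrow z\in U\big).
\]

\begin{cor}\label{cor:category}
With composition $\star$ and the orders $\leq$ as identities, the $\Sm$-Priestley
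spaces and their morphisms form a category $\cPr$. The assignments $\XX^{\bullet}:=\BB$
and $R^{\bullet}:=\Box_{R}$ define a full and faithful contravariant functor from
$\cPr$ to $\cAlg$.
\end{cor}
\begin{proof}
By \eqref{eq:rho} we have $S\star R=\rho_{\Box_{R}\circ\Box_{S}}$ and
${\leq}=\rho_{\id}$. By Proposition~\ref{prop:hom} these relations are morphisms, and
\begin{equation}\label{eq:comp}
\Box_{S\star R}=\Box_{R}\circ\Box_{S},\qquad\Box_{\leq}=\id.
\end{equation}
Since a morphism $R$ is determined by $\Box_{R}$, the associative and unit laws are
inherited from the composition of maps. The second claim is \eqref{eq:comp} together
with Proposition~\ref{prop:hom}.
\end{proof}

It remains to recall the other functor on morphisms, and the relations that make up the
second natural isomorphism. For $\Sm$-algebras $\Al_{1},\Al_{2}$ and
$h\in\Hom(\Al_{1},\Al_{2})$, and for an $\Sm$-Priestley space
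$\XX=\langle X,\tau,\BB\rangle$, let
\begin{align*}
\sOptS(h)=R_{h}&:=\{(P,Q)\in\OptS(\Al_{2})\times\OptS(\Al_{1}):h^{-1}[P]\subseteq Q\},\\
T_{\XX}&:=\{(x,P)\in X\times\OptS(\BB):\xi(x)\subseteq P\}.
\end{align*}

\begin{thm}[{Esteban and Jansana \cite[Thm.~3.54]{EsJa20}}]\label{thm:main}
Let $\Sm$ be a finitary, congruential and filter-distributive logic with theorems. Then
$\sOptS:\cAlg\to\cPr$ and $(\cdot)^{\bullet}:\cPr\to\cAlg$ are contravariant functors,
and
\[
\Phi_{\Sm}:=(\varphi_{\Al})_{\Al}:\id_{\cAlg}\to(\sOptS(\cdot))^{\bullet},\qquad
\Xi_{\Sm}:=(T_{\XX})_{\XX}:\id_{\cPr}\to\sOptS((\cdot)^{\bullet})
\]
are natural isomorphisms. Thus $\cAlg$ and $\cPr$ are dually equivalent.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:objects}, each $\sOptS(\Al)$ is an object of $\cPr$ and each
$\varphi_{\Al}$ is an isomorphism. Unfolding \eqref{eq:rho}, we see that $R_{h}$ is the
relation $\rho_{g}$ for $g=\varphi_{\Al_{2}}\circ h\circ\varphi_{\Al_{1}}^{-1}$, and
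that $T_{\XX}$ is the relation $\rho_{g}$ for $g=\varphi_{\BB}^{-1}$. By
Proposition~\ref{prop:hom} both are morphisms, and
\begin{equation}\label{eq:boxes}
\Box_{R_{h}}=\varphi_{\Al_{2}}\circ h\circ\varphi_{\Al_{1}}^{-1},\qquad
\Box_{T_{\XX}}=\varphi_{\BB}^{-1}.
\end{equation}
By Corollary~\ref{cor:category}, an equation between parallel morphisms of $\cPr$ can
be checked after applying $\Box$. Thus \eqref{eq:comp} and the first equality in
\eqref{eq:boxes} give $R_{\id}={\leq}$ and $R_{k\circ h}=R_{h}\star R_{k}$, so that
$\sOptS$ is a contravariant functor. The same equality expresses the naturality of
$\Phi_{\Sm}$. The second equality shows that $T_{\XX}$ is an isomorphism, with inverse
$\rho_{\varphi_{\BB}}$. Finally, if $R$ is a morphism from $\XX_{1}$ to $\XX_{2}$ and
$h=\Box_{R}$, then
\[
\Box_{R_{h}\star T_{\XX_{1}}}
=\varphi_{\BB_{1}}^{-1}\circ\varphi_{\BB_{1}}\circ h\circ\varphi_{\BB_{2}}^{-1}
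=\Box_{R}\circ\varphi_{\BB_{2}}^{-1}
=\Box_{T_{\XX_{2}}\star R}.
\]
Hence $R_{h}\star T_{\XX_{1}}=T_{\XX_{2}}\star R$, and $\Xi_{\Sm}$ is natural.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeCaMo22}
G.~Bezhanishvili, L.~Carai, and P.~J. Morandi.
\newblock Connecting generalized Priestley duality to Hofmann--Mislove--Stralka duality.
\newblock arXiv:2207.13938 (2022).

\bibitem{BeJa11}
G.~Bezhanishvili and R.~Jansana.
\newblock Priestley style duality for distributive meet-semilattices.
\newblock {\em Studia Logica}, 98 (2011) 83--122.

\bibitem{CeJa12}
S.~A. Celani and R.~Jansana.
\newblock On the free implicative semilattice extension of a Hilbert algebra.
\newblock {\em Mathematical Logic Quarterly}, 58 (2012) 188--207.

\bibitem{Es13}
M.~Esteban.
\newblock {\em Duality Theory and Abstract Algebraic Logic}.
\newblock PhD thesis, Universitat de Barcelona (2013).

\bibitem{EsJa20}
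M.~Esteban and R.~Jansana.
\newblock Priestley-style duality for filter-distributive congruential logics.
\newblock arXiv:2003.00999 (2020).

\bibitem{FoJa09}
J.~M. Font and R.~Jansana.
\newblock {\em A General Algebraic Semantics for Sentential Logics}, 2nd ed.,
Lecture Notes in Logic 7.
\newblock (Association for Symbolic Logic, 2009).

\bibitem{GeJaPa10}
M.~Gehrke, R.~Jansana, and A.~Palmigiano.
\newblock Canonical extensions for congruential logics with the deduction theorem.
\newblock {\em Annals of Pure and Applied Logic}, 161 (2010) 1502--1519.

\bibitem{CLD03}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove, and D.~S. Scott.
\newblock {\em Continuous Lattices and Domains}.
\newblock (Cambridge University Press, 2003).

\bibitem{GiKe77}
G.~Gierz and K.~Keimel.
\newblock A lemma on primes appearing in algebra and analysis.
\newblock {\em Houston Journal of Mathematics}, 3 (1977) 207--224.

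\bibitem{HoLa78}
K.~H. Hofmann and J.~D. Lawson.
\newblock The spectral theory of distributive continuous lattices.
\newblock {\em Transactions of the American Mathematical Society}, 246 (1978) 285--310.

\bibitem{JaPa06}
R.~Jansana and A.~Palmigiano.
\newblock Referential semantics: duality and applications.
\newblock {\em Reports on Mathematical Logic}, 41 (2006) 63--93.

\bibitem{Pr70}
H.~A. Priestley.
\newblock Representation of distributive lattices by means of ordered Stone spaces.
\newblock {\em Bulletin of the London Mathematical Society}, 2 (1970) 186--190.

\bibitem{Wo88}
R.~W\'ojcicki.
\newblock {\em Theory of Logical Calculi. Basic Theory of Consequence Operations}.
\newblock (Kluwer, Dordrecht, 1988).

\end{thebibliography}

\end{document}
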